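\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\infty}
\newcommand{\e}{\epsilon}
\newcommand{\nb}{\nabla}

\title{A short proof of Bradshaw's theorem on the separation of Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bradshaw describes the error between two mild solutions of the Navier-Stokes equations with the same data. It consists of a uniqueness criterion, a pointwise lower bound and a pointwise upper bound. We give a short proof of the whole theorem. The uniqueness criterion and the upper bound both follow from one linear estimate, which comes from the triangle inequality for $|x|+\sqrt t$ and H\"older's inequality. The lower bound follows from the $L^4$--$L^\I$ estimate for the heat equation, with no use of sparseness.
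\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Navier-Stokes equations with unit viscosity,
\begin{equation}\label{eq.ns}\tag{NS}
\partial_t u-\Delta u+u\cdot\nb u+\nb P=0;\qquad \nb\cdot u=0,
\end{equation}
for a velocity $u$ and a pressure $P$ on $\R^3\times(0,\I)$. Jia and \v Sver\'ak \cite{JS,JS2} proposed that large data of size $|x|^{-1}$ can launch more than one solution. Albritton, Bru\'e and Colombo \cite{ABC} realized a version of this scenario with a force, and Hou, Wang and Yang \cite{HWY} have presented a computer-assisted construction without one.

One would like to know where, and how quickly, such solutions separate. Upper bounds on the rate were found by Bradshaw and Phelps \cite{BP1,BP2} and by Bradshaw and Hudson \cite{BH}. In \cite{B}, Bradshaw showed that the error must be active at length scales of order $\sqrt t$; see \cite{AkB} for related results on the surface quasi-geostrophic equation. Our aim is to simplify the proof of the main result of that paper, \cite[Theorem 1.1]{B}. We do not discuss its frequency and discretized counterparts.

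\subsection*{Properties of the error}
Throughout, $u$ and $v$ are two solutions and $w=u-v$. We use two hypotheses, labeled as in \cite{B}. The first is the centered Type I bound
\begin{equation}\tag{A1'}\label{A1}
|u(x,t)|+|v(x,t)|\leq\frac{c_1}{|x|+\sqrt t}\qquad(x\in\R^3,\ t>0),
\end{equation}
in which $c_1>0$ is arbitrary. The second is that, for a fixed $c_2>0$ and a fixed $3<p\leq\I$,
\begin{equation}\tag{A2}\label{A2}
t^{1/2-3/(2p)}\|w(t)\|_{L^p}\geq c_2\qquad(t>0).
\end{equation}
We write $B_r$ for the ball of radius $r$ about the origin. Mild solutions and the universal constants $C_B$ and $\tilde c_\I$ are described in Section \ref{sec.prelim}.

\begin{theorem}[Algebraic scales of the error; cf.~{\cite[Theorem 1.1]{B}}]\label{thrm.main}
Let $u$ and $v$ be mild solutions of \eqref{eq.ns} sharing their initial data.
\begin{enumerate}
\item (Uniqueness criterion) Suppose \eqref{A1} holds. There is $\e_1=\e_1(c_1)\in(0,c_1)$ with the following property, where $\eta=\e_1/(c_1-\e_1)$. If
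\begin{equation}\label{cond.ratio}
\sup_{0<t<T}\frac{\|w(t)\|_{L^p(B_{\eta^{-1}\sqrt t})}}{\|w(t)\|_{L^p(B^c_{\eta^{-1}\sqrt t})}}<\frac{\e_1}2
\end{equation}
for some $T>0$ and some $1\leq p\leq\I$, then $w=0$.

\item (Lower bound) Suppose \eqref{A2} holds, and put $M_0(t)=2\max\{\|u(t)\|_{L^\I},\|v(t)\|_{L^\I}\}$. Given $t>0$ and $c_3>0$, there is $b>1$ such that, for every $a\geq0$,
\begin{equation}\label{ineq.lower}
\sup_{x\in\R^3}|w(x,t)|\frac{(b|x|+\sqrt t)^{a+1}}{t^{a/2}}\geq c_3.
\end{equation}
Here $b=b(c_2,c_3,\tilde c_\I,t,M_0(t))$ if $p=\I$ in \eqref{A2}, and $b=b(c_2,c_3,p)$ otherwise.

\item (Upper bound) Suppose \eqref{A1} holds. Then
\[
\sup_{x\in\R^3,\,t>0}|w(x,t)|\frac{(|x|+\sqrt t)^4}{t^{3/2}}\leq C(c_1,C_B).
\]
\end{enumerate}
\end{theorem}

This is slightly more than is proved in \cite{B}. There, Item (1) is stated for $3\leq p<\I$ with $\e_1$ depending on $p$, and the proof of Item (2) uses \eqref{A2} with $p=\I$ and gives a $b$ that depends on $a$.

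Items (1) and (3) are both consequences of the next estimate. It says that the constant in Item (3) is proportional to the size of the error itself.

\begin{proposition}[Linear bound on the error]\label{prop.linear}
Let $u$ and $v$ be mild solutions with the same data which satisfy \eqref{A1}, and let $\Lambda=2^{10}\pi C_Bc_1$. For $1\leq p\leq\I$, $x\in\R^3$ and $0<t<T$,
\begin{equation}\label{ineq.linear}
|w(x,t)|\leq\Lambda^4\,\frac{t^{3/2}}{(|x|+\sqrt t)^4}\,\sup_{0<s<T}s^{1/2-3/(2p)}\|w(s)\|_{L^p},
\end{equation}
and the supremum is finite.
\end{proposition}

\subsection*{Discussion of the proof}
The three items have three separate proofs in \cite{B}. Item (1) is obtained by splitting the nonlinear term into near and far parts and absorbing each. Item (2) relies on a lemma of Albritton and Bradshaw \cite{AB} about the heat flow of sparse vector fields. Item (3) relies on Tsai's estimate for space-time convolutions \cite[Lemma 2.1]{Tsai}. We need neither the splitting nor these two lemmas.

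In place of the convolution estimate we use the pointwise inequality \eqref{ineq.triangle}, which is checked in two lines. It shows that Duhamel's formula gains a power of spatial decay and, at the same time, turns an $L^q$ bound into an $L^\I$ bound. The two gains together give \eqref{ineq.linear}. Item (1) then requires no further use of the integral estimates: by \eqref{ineq.linear}, the region outside a wide paraboloid carries only a small fraction of the norm of $w$, whereas \eqref{cond.ratio} says that it carries at least half. For Item (2), we observe that if \eqref{ineq.lower} fails for a large $b$, then $w(t)$ is small in $L^4$. Ordinary heat smoothing can therefore replace sparseness.

Several ingredients are borrowed. Improving decay by iterating Duhamel's formula is the method of \cite{B} for Item (3), and earlier of \cite{Brandolese,JS,Tsai,BP1}. The idea of contradicting \eqref{A2} at a slightly later time is also taken from \cite{B}, where it is adapted from \cite{Grujic,AB}. Inequality \eqref{ineq.triangle} is a form of the ``3P inequality'' used in perturbing heat kernels; see Bogdan and Jakubowski \cite{BJ}. To our knowledge, estimate \eqref{ineq.linear} and the resulting proof of the uniqueness criterion are new.

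\subsection*{Organization}
Section \ref{sec.prelim} recalls the standard facts we use. Proposition \ref{prop.linear} and Theorem \ref{thrm.main} are proved in Section \ref{sec.algebraic}.

\section{Preliminaries}\label{sec.prelim}

\subsection{The parabolic weight}
Let $\rho(x,t)=|x|+\sqrt t$. For $R\geq0$ and $1\leq r\leq\I$,
\begin{equation}\label{ineq.weight}
\|\rho(\cdot,t)^{-4}\|_{L^r(|x|\geq R\sqrt t)}\leq4\pi\big((1+R)\sqrt t\big)^{3/r-4}.
\end{equation}
This is clear for $r=\I$. For $r=1$, use polar coordinates and $|x|^2\leq\rho^2$. The other cases follow by interpolation.

\subsection{Mild solutions}
A mild solution with data $u(0)=u_0$ is a divergence free field satisfying
\[
u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^te^{(t-s)\Delta}\mathbb P\nb\cdot(u\otimes u)(s)\,ds\qquad(0\leq t_0<t),
\]
where $\mathbb P$ is the Leray projection. By the classical estimate for the Oseen tensor \cite{Sol}, the operator $e^{t\Delta}\mathbb P\nb\cdot$ is convolution with a kernel whose norm is at most $C_B\rho(x,t)^{-4}$, for a universal constant $C_B$. Since $u\otimes u-v\otimes v=u\otimes w+w\otimes v$, it follows that
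\begin{equation}\label{ineq.duhamel}
|w(x,t)|\leq|e^{(t-t_0)\Delta}w(t_0)|(x)+C_B\int_{t_0}^t\int_{\R^3}\frac{\big((|u|+|v|)|w|\big)(y,s)}{\rho(x-y,t-s)^4}\,dy\,ds.
\end{equation}

We also use local well-posedness in $L^\I$ \cite{GIM}: bounded mild solutions are determined by their data, and the solution with divergence free data $f\in L^\I$ exists and is bounded by $2\|f\|_{L^\I}$ for a time $\tilde c_\I\|f\|_{L^\I}^{-2}$. Applied to $u(t)$ and $v(t)$, this gives
\begin{equation}\label{ineq.local}
\|u(s)\|_{L^\I},\ \|v(s)\|_{L^\I}\leq M_0(t)\qquad\text{for }t\leq s\leq t+4\tilde c_\I M_0(t)^{-2}.
\end{equation}
We need \eqref{ineq.local} only for Item (2) with $p=\I$. In that item it is understood, as in \cite{B}, that $M_0(t)$ is finite and that $u$ and $v$ continue from time $t$ as these local solutions. This is automatic for solutions which are bounded on compact time intervals in $(0,\I)$.

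\section{The algebraic estimates}\label{sec.algebraic}

Fix $T>0$. We measure the error by the scaling invariant quantities
\[
N_{j,q}=\sup_{0<t<T}t^{(1-j)/2-3/(2q)}\|\rho^jw\|_{L^q}(t)\in[0,\I].
\]
In this notation, \eqref{A1} gives $N_{1,\I}\leq c_1$, and \eqref{ineq.linear} reads $N_{4,\I}\leq\Lambda^4N_{0,p}$.

\begin{lemma}\label{lemma.gain}
Under the assumptions of Proposition \ref{prop.linear},
\[
N_{j,\I}\leq\Lambda N_{j-1,q}\qquad\text{for }j\in\{2,3,4\}\text{ and }4\leq q\leq\I.
\]
\end{lemma}

\begin{proof}
For $0<s<t<T$, write $\alpha=\rho(x-y,t-s)$ and $\beta=\rho(y,s)$. The triangle inequality gives $\rho(x,t)\leq\alpha+\beta\leq2\max\{\alpha,\beta\}$. So $\rho(x,t)^j\alpha^{-4}\beta^{-j}$ is at most $2^j\alpha^{-4}$ if $\alpha\leq\beta$, and at most $2^j\alpha^{j-4}\beta^{-j}\leq2^j\beta^{-4}$ if $\beta\leq\alpha$. In either case,
\begin{equation}\label{ineq.triangle}
\frac{\rho(x,t)^j}{\alpha^4\beta^j}\leq16\bigg(\frac1{\alpha^4}+\frac1{\beta^4}\bigg).
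\end{equation}
Take $t_0=0$ in \eqref{ineq.duhamel}, so that the first term vanishes, and use \eqref{A1} and \eqref{ineq.triangle}. We get
\[
\rho(x,t)^j|w(x,t)|\leq16C_Bc_1\int_0^t\int_{\R^3}\big(\alpha^{-4}+\beta^{-4}\big)\,\beta^{j-1}|w(y,s)|\,dy\,ds.
\]
Let $\theta=\frac12+\frac3{2q}\leq\frac78$. By H\"older's inequality in $y$, and \eqref{ineq.weight} with $R=0$ and $1/r=1-1/q$,
\[
\rho(x,t)^j|w(x,t)|\leq64\pi C_Bc_1\int_0^t\big((t-s)^{-\theta}+s^{-\theta}\big)\|\rho^{j-1}w\|_{L^q}(s)\,ds.
\]
The last norm is at most $N_{j-1,q}\,t^{(j-2)/2+3/(2q)}$, because $s<t$ and this exponent is non-negative. The remaining integral equals $2t^{1-\theta}/(1-\theta)\leq16t^{1-\theta}$. Hence $\rho(x,t)^j|w(x,t)|\leq\Lambda N_{j-1,q}\,t^{(j-1)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.linear}]
Lemma \ref{lemma.gain} with $q=\I$ gives
\[
N_{4,\I}\leq\Lambda^3N_{1,\I}\leq\Lambda^3c_1<\I.
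\]
By \eqref{ineq.weight}, $N_{0,p}$ is then finite too. Next, $\rho^3|w|=(\rho^4|w|)^{3/4}|w|^{1/4}$, so that $\|\rho^3w\|_{L^{4p}}\leq\|\rho^4w\|_{L^\I}^{3/4}\|w\|_{L^p}^{1/4}$. Lemma \ref{lemma.gain} with $q=4p$ therefore gives
\[
N_{4,\I}\leq\Lambda N_{3,4p}\leq\Lambda N_{4,\I}^{3/4}N_{0,p}^{1/4}.
\]
As $N_{4,\I}$ is finite, $N_{4,\I}\leq\Lambda^4N_{0,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.main}]
(Part 1) Choose $0<\e_1<\min\{2,\,c_1,\,c_1/(8\pi\Lambda^4)\}$ and let $R=\eta^{-1}$. Then $1+R=c_1/\e_1>8\pi\Lambda^4$, and the ratio in \eqref{cond.ratio} is less than $1$. Using this, then \eqref{ineq.linear} and \eqref{ineq.weight}, we find for $0<t<T$ that
\[
\|w(t)\|_{L^p}\leq2\|w(t)\|_{L^p(|x|\geq R\sqrt t)}\leq8\pi\Lambda^4(1+R)^{3/p-4}\,t^{3/(2p)-1/2}N_{0,p}.
\]
Since $3/p-4\leq-1$, this implies
\[
N_{0,p}\leq\frac{8\pi\Lambda^4}{1+R}\,N_{0,p}.
\]
The factor on the right is less than $1$ and $N_{0,p}$ is finite, so $w=0$ for $0<t<T$. From time $T/2$ on, $u$ and $v$ are bounded mild solutions with the same data. Thus they agree for all time.

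\bigskip\noindent
(Part 2) Suppose \eqref{ineq.lower} fails for some $a\geq0$. Then $|w(x,t)|\leq c_3/(b|x|+\sqrt t)$ for all $x$, and a change of variables gives
\begin{equation}\label{ineq.small}
t^{1/2-3/(2r)}\|w(t)\|_{L^r}\leq c_3A_r\,b^{-3/r}\qquad(3<r<\I),
\end{equation}
where $A_r=\|(1+|x|)^{-1}\|_{L^r}<\I$. If $p<\I$, the choice $r=p$ contradicts \eqref{A2} as soon as $b>(c_3A_p/c_2)^{p/3}$.

Now let $p=\I$ and write $M_0=M_0(t)$. For $0<\tau\leq\min\{t,4\tilde c_\I M_0^{-2}\}$, apply \eqref{A2} at time $t+\tau$ and \eqref{ineq.duhamel} on $[t,t+\tau]$. We bound the linear term by $\|e^{\tau\Delta}f\|_{L^\I}\leq\tau^{-3/8}\|f\|_{L^4}$, and the integral by \eqref{ineq.local} and \eqref{ineq.weight} with $r=1$. This yields
\[
\frac{c_2}{\sqrt{2t}}\leq\|w(t+\tau)\|_{L^\I}\leq\tau^{-3/8}\|w(t)\|_{L^4}+32\pi C_BM_0^2\sqrt\tau.
\]
Fix $\tau=\tau(c_2,\tilde c_\I,t,M_0)$ so small that the last term is at most $c_2/(4\sqrt t)$. By \eqref{ineq.small} with $r=4$, the preceding term is also at most $c_2/(4\sqrt t)$ once $b$ is large in terms of $c_2$, $c_3$, $t$ and $\tau$. For such $b$ we obtain $1/\sqrt2\leq1/2$, a contradiction.

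\bigskip\noindent
(Part 3) Take $p=\I$ in \eqref{ineq.linear}. By \eqref{A1}, the supremum there is at most $c_1$ for every $T$.
\end{proof}

\end{document}
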